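# The largest eigenvalue of a sparse random graph: Optimal range and conditions for Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_1$ be the largest adjacency eigenvalue of the random graph $G(n,p)$, and let $d=np$. Füredi and Komlós showed in 1981 that, for fixed $p$, $\lambda_1$ is asymptotically normal with variance $2p(1-p)$. Extensions to sparse graphs have required $d$ to exceed a large power of $\log n$.

We prove the theorem down to its threshold $d\sim\sqrt{2\log n/\log\log n}$. Inside the critical window, we show that it breaks down when the maximum degree passes $d^2+d+2$.

The moments have thresholds of their own. In particular, the estimate $\operatorname{Var}\lambda_1=O(p)$ holds above $d\sim 2\sqrt{\log n/\log\log n}$ and fails everywhere below. This determines the range of validity of a bound of Lugosi, Mendelson and Zhivotovskiy, which they left open.

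## 1. Introduction

### 1.1. The general problem

Let $A$ be the adjacency matrix of $G=G(n,p)$, where $0<p\le 1/2$. Write $\lambda_1$ for its largest eigenvalue, $\Delta$ for the maximum degree and $e(G)$ for the number of edges. Set
$$d:=np,\qquad \sigma^2:=2p(1-p),\qquad \xi:=\frac2n\big(e(G)-\mathbf E\,e(G)\big).$$
Thus $\xi$ is the fluctuation of the average degree. If $n^2p\to\infty$, then $\xi/\sigma$ tends to $\mathcal N(0,1)$ together with all its moments.

The size of $\lambda_1$ is well understood. Krivelevich and Sudakov [11] proved that, with high probability,
$$\lambda_1=(1+o(1))\max\{\sqrt\Delta,\ d\},\tag{1}$$
whenever the maximum tends to infinity. Its fluctuations have been studied in two ways.

The first way is to expand $\lambda_1$ in powers of the noise $A-\mathbf EA$. Füredi and Komlós [8] found that for fixed $p$ the fluctuation is Gaussian with variance $\sigma^2$. Erdős, Knowles, Yau and Yin [7] extended this to $d$ above a large power of $\log n$. Chakrabarty, Chakraborty and Hazra [6] treated inhomogeneous graphs when $d\ge(\log n)^{8+\epsilon}$.

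The second way uses concentration inequalities. Alon, Krivelevich and Vu [1] showed that $\lambda_1$ has sub-Gaussian tails at scale $O(1)$ for every $p$. Lugosi, Mendelson and Zhivotovskiy [13] obtained the much smaller bound $\operatorname{Var}\lambda_1=O(p)$ when $d\ge C\log^3n$. They observed that this cannot hold for all $p$, and left the behaviour for smaller $d$ as an open question.

By (1), $\lambda_1$ stays close to $d$ until $d$ is roughly $\sqrt{\log n}$. Between this point and the ranges above, $\sigma$ is $n^{-1/2+o(1)}$, while the known approximations of $\lambda_1$ are accurate only to a power of $1/\log n$.

**Problem 1.** For which $p$ does the Füredi–Komlós theorem hold?

**Problem 2.** For which $p$ is the variance of $\lambda_1$ of order $p$?

**Our main results.** We find the threshold for both problems, and for every higher moment. The thresholds are all different. For Problem 1 we also resolve the critical window.

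**The method.** Our starting point is an idea of Tran and Vu [14], who used it to obtain matching upper and lower bounds for eigenvectors of sample covariance matrices. They expand the resolvent and separate a few important directions from the rest of the spectrum. The leading terms are computed almost exactly. The others are controlled by *skewness* parameters, such as $v^\top Ev$ and $\|Ev\|$, which measure the action of a perturbation $E$ on an important eigenvector $v$.

This suits our problem. Near the threshold, the norm of the noise is comparable to the signal $d$. However, the large part of the noise lives on a few stars and barely acts on the constant vector. The new difficulty is that we need this weak interaction in $\ell^4$, where the noise has norm much larger than $d$. We overcome it with a family of weighted norms.

**Structure of the rest of the paper.** Subsection 1.2 and Section 2 state the results, and Section 3 compares them with earlier work. Section 4 sets up the proofs. Section 5 treats the leading eigenvector. The upper bounds, the lower bound and the critical window are proved in Sections 6, 7 and 8. Two routine computations are placed in appendices.

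**Notation.** Asymptotics are for $n\to\infty$, and w.h.p. means with probability $1-o(1)$. Constants $c,C$ may depend on the fixed parameters. We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^\top$ and $u=\mathbf 1/\sqrt n$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

### 1.2. Gaussian fluctuations and moments

The parameter that governs both problems is
$$\tau:=\frac{d^2\log d}{\log n}\quad\text{if } d\ge1,\qquad \tau:=0\quad\text{if } d<1.$$
If $\tau$ is of order one, then $d=(1+o(1))\sqrt{2\tau\log n/\log\log n}$.

**Theorem 1.1 (Limit law).** *Fix $\epsilon>0$ and assume that $\tau\ge1+\epsilon$. Let $\mathrm{med}$ be a median of $\lambda_1$. Then $(\lambda_1-\mathrm{med}-\xi)/\sigma\to0$ in probability. In particular,*
$$\frac{\lambda_1-\mathrm{med}}{\sqrt{2p(1-p)}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in distribution}.$$

If $d\ge1$ and $\tau\le1-\epsilon$, then w.h.p. $\lambda_1\ge\sqrt\Delta\ge(1+c)d$. In that range $\lambda_1$ no longer follows the average degree, even to first order.

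**Theorem 1.2 (Moments).** *Fix $\alpha\ge2$ and $\epsilon>0$.*

1. *If $\tau\ge1+\frac\alpha2+\epsilon$, then $\sigma^{-\alpha}\,\mathbf E|\lambda_1-\mathbf E\lambda_1|^\alpha\to\mathbf E|\mathcal N(0,1)|^\alpha$.*
2. *If $\tau\le1+\frac\alpha2-\epsilon$, then $\sigma^{-\alpha}\,\mathbf E|\lambda_1-\mathbf E\lambda_1|^\alpha\to\infty$.*

The second part places no lower bound on $p$. The case $\alpha=2$ answers Problem 2.

**Corollary 1.1 (Variance).** *Fix $\epsilon>0$.*

- *If $d\ge(2+\epsilon)\sqrt{\log n/\log\log n}$, then $\operatorname{Var}\lambda_1=(2+o(1))\,p(1-p)$.*
- *If $d\le(2-\epsilon)\sqrt{\log n/\log\log n}$, then $\operatorname{Var}\lambda_1/p\to\infty$.*

So there is a range in which $\lambda_1$ is asymptotically Gaussian at scale $\sqrt p$, but its variance is far larger than $p$. The cause is the rare appearance of one vertex of degree above $d^2$.

## 2. The critical window

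We now look closely at $\tau=1+o(1)$. Put
$$k_*:=d^2+d+2 .$$

**Theorem 2.1 (Transition).** *Assume that $0.9\le\tau\le1.1$. There is a deterministic sequence*
$$\mu=d+1+\frac{1+o(1)}{d}$$
*such that, for each fixed $\eta>0$, both of the following implications hold w.h.p.*

1. *If $\Delta\le k_*-\eta$, then $\lambda_1=\mu+\xi+o(\sigma)$.*
2. *If $\Delta\ge k_*+\eta$, then $\lambda_1\ge\mu+\eta/(3d)$.*

The shift $\eta/(3d)$ is larger than $\sigma$ by a factor $n^{1/2-o(1)}$. Since $\Delta$ is an integer, the theorem leaves at most one of its values undecided. This yields a necessary and sufficient condition.

**Corollary 2.1.** *In the setting of Theorem 2.1, assume that $d^2+d$ stays at a distance bounded below from the integers. Then $(\lambda_1-\mu)/\sigma\to\mathcal N(0,1)$ if and only if*
$$n\,\mathbf P\big(\mathrm{Bin}(n-1,p)\ge d^2+d+2\big)\to0 .$$

## 3. Remarks and open questions

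### 3.1. Concentration

The work closest to ours is [13]. From it we take the plan of combining an Efron–Stein type inequality with delocalization of the leading eigenvector. The delocalization used there says that all coordinates are $O(n^{-1/2})$. This is false when $d=o(\log n)$, because coordinates at vertices of large degree are much larger.

We use an averaged estimate instead. We also apply the inequality to the difference between the eigenvalue and the average degree, which gives the limit law and the exact constant.

### 3.2. Eigenvalues created by large degrees

Splitting a sparse graph into stars and a remainder goes back to [11]. It was combined with the regularization theorem of Le, Levina and Vershynin [12] by Benaych-Georges, Bordenave and Knowles [4].

Alt, Ducatez and Knowles [2, 3] described the eigenvalues generated by large degrees in great detail; see Hiesmayr and McKenzie [9] for smaller $d$. The radial test vectors in Subsection 8.3 come from [2].

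In [3], the eigenvalue near $d$ is set apart as the *stray* eigenvalue and is located up to a power of $1/d$. The expansion of $\mu$ and the value of $k_*$ can therefore be anticipated from that work. To our knowledge, the behaviour at scale $\sigma$ is new throughout the range $d=O(\log n)$.

### 3.3. Open questions

We do not determine the law of $\lambda_1$ when $\Delta=k_*+o(1)$. In that case a localized eigenvalue and the delocalized one nearly collide. It is also natural to ask for the analogue of Theorem 1.1 in $G(n,m)$, where $\xi=0$. Janson [10] treated the dense case of that model.

## 4. Our general strategy

We delete the vertices that could create an eigenvalue near $d$, prove a Gaussian law for what remains, and then put those vertices back. Except in Section 7, we assume $\tau\ge1/2$. Hence
$$d\to\infty,\qquad D:=d+\frac{\log n}{d}\le3d\log d .\tag{2}$$

### 4.1. The pruned graph

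Fix $\theta\in[0.8,1)$ and let $K:=\theta^2d^2$. Call a vertex *heavy* if its degree in $G$ exceeds $2d$, and *pruned* if it exceeds $K$. Let $G'$ be obtained from $G$ by deleting all edges at pruned vertices, and let $A'$ be its adjacency matrix. Define
$$\nu:=\lambda_1(A'),\qquad \mu:=\mathbf E\nu,\qquad E:=A'-pJ,$$
so that $A'=d\,uu^\top+E$. Our main technical result is the following.

**Theorem 4.1.** *For every fixed $\alpha\ge2$, we have $\mathbf E|\nu-\mu-\xi|^\alpha=o(\sigma^\alpha)$.*

### 4.2. Two tools

Besides (1) and the Riesz–Thorin theorem, we use two published results.

**Regularization** [12, Theorem 1.1]. For $r\ge1$, the following holds with probability at least $1-n^{-r}$. Take any set of at most $10n/d$ vertices, and reduce the weights of the edges incident to it in any way. If the resulting graph has adjacency matrix $B$ and maximum degree $d'$, then
$$\|B-\mathbf EA\|\le Cr^{3/2}\big(\sqrt d+\sqrt{d'}\big).$$

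**Moment inequality** [5, Theorem 2]. Let $Z$ be a function of $G$. For a pair of vertices $f$, let $G^f$ be $G$ with the status of $f$ reversed. Put $\omega_f=1-p$ if $f\in G$, and $\omega_f=p$ otherwise. Then, for $\alpha\ge2$,
$$\mathbf E|Z-\mathbf EZ|^\alpha\le C_\alpha\,\mathbf E\,V^{\alpha/2},\qquad V:=\sum_f\omega_f\big(Z(G^f)-Z(G)\big)^2 .\tag{3}$$

### 4.3. Good graphs

**Lemma 4.1.** *For every fixed $r$ there is $C$ such that, with probability at least $1-n^{-r}$, the graph $G$ satisfies:*

- **(G1)** *If a graph with adjacency matrix $B$ and maximum degree $d'$ is obtained from $G$ by deleting edges incident to heavy vertices, then $\|B-pJ\|\le C(\sqrt d+\sqrt{d'})$.*

*Moreover, either $G$ has no heavy vertex, or $d\le C\log n$ and:*

- **(G2)** *At most $n/\log^{10}n$ vertices are heavy, and at most $n^{0.9}$ have degree at least $K-1$.*
- **(G3)** *For each vertex $i$, the heavy vertices within distance two of $i$, including $i$, have total degree at most $C\log n$.*
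- **(G4)** *Any two vertices have at most $C$ common neighbours.*

The proof is in Appendix A. We call such graphs *good*. In Section 5, all $o(1)$ terms are uniform over good graphs.

## 5. The leading eigenvector

**Lemma 5.1.** *Let $G$ be good. Then $\nu=(1+o(1))d$. The norm of $E$, and the modulus of every other eigenvalue of $A'$, are at most $(\theta+o(1))d$. The leading unit eigenvector $v$ of $A'$ can be signed so that $\varphi:=\sqrt n\,v$ satisfies*
$$\sum_i(\varphi_i-1)^4=o(n),\qquad \max_i|\varphi_i|\le n^{0.01}.$$

### 5.1. Splitting the noise

Let $S$ be the adjacency matrix of those edges of $G'$ which join a heavy vertex to a non-heavy vertex having exactly one heavy neighbour in $G$. These edges form vertex-disjoint stars with at most $K$ edges each. Write
$$E=S+R .$$

The graph with matrix $A'-S$ has maximum degree $O(D)$. This is clear at non-heavy vertices. At a heavy vertex $i$, every remaining neighbour is heavy or is adjacent to another heavy vertex. By (G3), there are $O(\log n/d)$ heavy vertices within distance two of $i$. By (G4), each of them accounts for $O(1)$ neighbours of $i$.

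Thus (G1) gives
$$\|S\|\le\theta d,\qquad \|R\|\le C\sqrt D .\tag{4}$$

### 5.2. Weighted norms

Let $w_i:=\deg(i)/(\theta d)$ if $i$ is heavy and not pruned, and let $w_i:=1$ otherwise. By the definition of $K$ and by (G2) and (G3),
$$1\le w_i\le\min\{\theta d,\ \log n\},\qquad \sum_iw_i^6\le2n .\tag{5}$$
For $2\le q<\infty$, define
$$\|x\|_{(q)}:=\Big(\sum_iw_i^2\,|x_i/w_i|^q\Big)^{1/q},\qquad \|x\|_{(\infty)}:=\max_i|x_i|/w_i .$$
These are the $L^q$ norms of $(x_i/w_i)$ for the measure with masses $w_i^2$. For $q=2$ we recover the Euclidean norm. We use the same notation for the induced operator norms.

At the centre $i$ of a star, $(Sw)_i\le\deg(i)=\theta d\,w_i$. At a leaf $j$, $(Sw)_j\le\theta d=\theta d\,w_j$. Hence $\|S\|_{(\infty)}\le\theta d$.

For $R$, (G3) and (5) give
$$\sum_j|R_{ij}|w_j\le(A'w)_i+p\sum_jw_j\le\Big(2d+\theta d\,w_i+\frac{C\log n}{\theta d}\Big)+2d\le CD\,w_i .$$
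Hence $\|R\|_{(\infty)}\le CD$.

We interpolate these bounds with (4), treating $S$ and $R$ separately. By (2), for every fixed $q\in[2,\infty)$,
$$\|S\|_{(q)}\le\theta d,\qquad \|R\|_{(q)}\le CD^{1-1/q}=o(d),\qquad \|E\|_{(q)}\le(\theta+o(1))d .\tag{6}$$

The action of $E$ on $\mathbf 1$ is much smaller than its norm. Let $T$ be the vertex set of the stars. Then $|T|=o(n)$ by (G2) and (G3), and $S\mathbf 1=S\mathbf 1_T$. Since $w_i\ge1$, every set $U$ has $\|\mathbf 1_U\|_{(q)}\le|U|^{1/q}$. Therefore
$$\|E\mathbf 1\|_{(q)}\le\theta d\,|T|^{1/q}+o(d)\,n^{1/q}=o(d\,n^{1/q}).\tag{7}$$

### 5.3. Proof of Lemma 5.1

By (7) with $q=2$, we have $\nu\ge u^\top A'u=d-o(d)$. The matrix $A'$ is a positive rank-one perturbation of $E$, so by interlacing its other eigenvalues lie in $[-\|E\|,\|E\|]$.

Since $\nu>\|E\|$, the equation $(\nu-E)v=d\langle u,v\rangle u$ shows that $\langle u,v\rangle\ne0$. It also shows that $v$ is proportional to
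$$\mathbf 1+y,\qquad y:=\sum_{s\ge1}(E/\nu)^s\mathbf 1,$$
and that
$$\nu=d\sum_{s\ge0}\frac{u^\top E^su}{\nu^s}=d\Big(1+\frac{\langle\mathbf 1,y\rangle}n\Big).\tag{8}$$

By (6) and (7), for every fixed $q$,
$$\|y\|_{(q)}\le\frac{\|E\mathbf 1\|_{(q)}}{\nu-\|E\|_{(q)}}=o(n^{1/q}).$$
The case $q=2$ gives $\nu=(1+o(1))d$ and $\varphi=(1+o(1))(\mathbf 1+y)$, with a scalar factor $1+o(1)$. The case $q=8$, together with Cauchy–Schwarz and (5), gives
$$\sum_iy_i^4\le\Big(\sum_iw_i^{-6}y_i^8\Big)^{1/2}\Big(\sum_iw_i^6\Big)^{1/2}=o(n).$$
Finally, the case $q=200$ gives $|y_i|\le w_i\|y\|_{(200)}\le n^{1/200}\log n$. ∎

## 6. Completion of the proof of the upper bounds

### 6.1. The effect of one edge

**Lemma 6.1.** *Let $B$ be symmetric with leading eigenvalue $\nu$ and unit eigenvector $v$, and let its other eigenvalues be at most $\nu-g$, where $g>0$. If $P$ is symmetric and $\|P\|\le g/4$, then*
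$$0\le\lambda_1(B+P)-\nu-v^\top Pv\le\frac{2\|Pv\|^2}{g}.$$

*Proof.* The lower bound comes from testing on $v$. For a unit vector $x=av+bv'$, where $v'\perp v$ and $\|v'\|=1$,
$$x^\top(B+P)x\le\nu+v^\top Pv+2|b|\,\|Pv\|-b^2\big(g-2\|P\|\big).$$
Maximizing over $b$ gives the upper bound. ∎

### 6.2. Proof of Theorem 4.1

We apply (3) to $Z:=\nu-2e(G)/n$, for which $Z-\mathbf EZ=\nu-\mu-\xi$.

Take $r=3\alpha+4$ in Lemma 4.1. Reversing one pair changes the probability of a graph by a factor of at most $1/p\le n$. Hence, with probability at least $1-n^{3-r}$, the graph $G$ and all the graphs $G^f$ are good. Since $V=O(n^4)$ always, the complementary event contributes $O(n^{-\alpha-1})$ to $\mathbf EV^{\alpha/2}$.

It remains to prove that $V=o(p)$ when $G$ and all the $G^f$ are good. Call a pair *special* if one of its vertices has degree at least $K-1$ in $G$, and *ordinary* otherwise.

**Ordinary pairs.** Let $f=\{i,j\}$ be ordinary. Reversing $f$ changes $A'$ by $P=\pm(e_ie_j^\top+e_je_i^\top)$. The two skewness parameters are
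$$v^\top Pv=\pm\frac{2\varphi_i\varphi_j}n,\qquad \|Pv\|^2=\frac{\varphi_i^2+\varphi_j^2}n .$$
By Lemma 5.1, the gap of $A'$ is at least $cd$. So Lemma 6.1 gives
$$|Z(G^f)-Z(G)|\le\frac{2|\varphi_i\varphi_j-1|}n+\frac{C(\varphi_i^2+\varphi_j^2)}{nd}.$$

Moreover, $\omega_f\le B_{ij}$, where $B:=A'+pJ$. This matrix has norm at most $3d$ and row sums at most $K+d$. Put $h_i:=(\varphi_i-1)^2$, so that $\|h\|^2=o(n)$ by Lemma 5.1. Since $(\varphi_i\varphi_j-1)^2\le3(h_i+h_j+h_ih_j)$,
$$\sum_{i,j}B_{ij}(\varphi_i\varphi_j-1)^2\le3\|B\|\big(2\sqrt n\,\|h\|+\|h\|^2\big)=o(nd).$$
Also,
$$\sum_{i,j}B_{ij}(\varphi_i^4+\varphi_j^4)\le2(K+d)\sum_i\varphi_i^4=O(nd^2).$$
Thus the ordinary pairs contribute $o(d/n)+O(1/n)=o(p)$ to $V$.

**Special pairs.** If such pairs exist, then $G$ has a heavy vertex, so $d$ and $\Delta$ are $O(\log n)$. By (G2), their total weight $\sum\omega_f$ is at most $n^{0.9}(\Delta+d)$.

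Reversing $f$ can change the pruning status only of an endpoint of $f$, and only if that endpoint has degree at most $K+1$. So the change $P$ in $A'$ has $O(K)$ nonzero entries, all equal to $\pm1$.

By the variational principle, the change in $\nu$ lies between $v^\top Pv$ and $\tilde v^\top P\tilde v$, where $\tilde v$ is the leading eigenvector associated with $G^f$. Both graphs are good, so Lemma 5.1 bounds both numbers by $O(Kn^{-0.98})$. The special pairs therefore contribute at most
$$n^{0.9-1.96+o(1)}=o(p).$$
This proves the theorem. ∎

### 6.3. Proofs of Theorem 1.1 and Theorem 1.2, part 1

We have $0\le\lambda_1-\nu\le\Delta\,\mathbf 1_{\{\Delta>K\}}$. For every fixed $\alpha\ge0$,
$$\mathbf E\,\Delta^\alpha\mathbf 1_{\{\Delta>K\}}\le n\sum_{k>K}k^\alpha\Big(\frac{ed}k\Big)^k\le n^{1-(\theta^2-o(1))\tau}.\tag{9}$$

Suppose that $\tau\ge1+\epsilon$, and choose $\theta$ with $\theta^2(1+\epsilon)>1$. By (9) with $\alpha=0$, we have $\lambda_1=\nu$ w.h.p. Theorem 4.1 then shows that $(\lambda_1-\mu-\xi)/\sigma\to0$ in probability. It follows that $\mathrm{med}=\mu+o(\sigma)$, which proves Theorem 1.1.

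Suppose that $\tau\ge1+\alpha/2+\epsilon$, and choose $\theta$ with $\theta^2(1+\alpha/2+\epsilon)>1+\alpha/2$. Then (9) is $o(n^{-\alpha/2})$. By Theorem 4.1,
$$\mathbf E|\lambda_1-\mathbf E\lambda_1-\xi|^\alpha=o(\sigma^\alpha).$$
The moments of $\xi/\sigma$ converge to Gaussian moments, so part 1 of Theorem 1.2 follows. ∎

## 7. Completion of the proof of the lower bound

We prove part 2 of Theorem 1.2, and may assume $\epsilon<1$. For any $a<b$,
$$\mathbf E|\lambda_1-\mathbf E\lambda_1|^\alpha\ge\Big(\frac{b-a}2\Big)^\alpha\min\big\{\mathbf P(\lambda_1\le a),\ \mathbf P(\lambda_1\ge b)\big\}.\tag{10}$$

Split the vertex set into two halves, and count only the edges between them. The resulting degrees in the first half are independent. Since $\lambda_1\ge\sqrt\Delta$, for every integer $k\ge1$,
$$\mathbf P(\lambda_1\ge\sqrt k)\ge c\min\big\{1,\ n\,\mathbf P(\mathrm{Bin}(\lfloor n/2\rfloor,p)\ge k)\big\}.\tag{11}$$
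Passing to a subsequence, we may assume that one of the following two cases holds.

**Case 1: $d\ge n^{-o(1)}$.** Our assumption on $\tau$ gives $d=O(\sqrt{\log n})$. Define $k_0>d$ by $k_0\log(k_0/d)=\log n$. Then $k_0\to\infty$ and $k_0/d\to\infty$. Put $k_1:=\max\{k_0,d^2\}$, so that
$$k_1\log(k_1/d)=\max\{1,\tau\}\log n .$$

A union bound gives $\Delta\le(1+o(1))k_0$ w.h.p., and (11) shows that $\Delta\to\infty$ in probability. By (1), a median $a$ of $\lambda_1$ is at most $(1+o(1))\sqrt{k_1}$.

Let $k:=\lceil(1+\eta)k_1\rceil$ for a small constant $\eta>0$. The binomial probability in (11) is at least
$$\Big(\frac d{3k}\Big)^ke^{-2d}=n^{-(1+\eta+o(1))\max\{1,\tau\}}.$$
We have $\max\{1,\tau\}\le1+\alpha/2-\epsilon$. So, for small $\eta$, (11) gives $\mathbf P(\lambda_1\ge\sqrt k)\ge n^{-\alpha/2+c}$.

Since $\sqrt k-a\ge1$ for large $n$, the right side of (10) is at least $c\,n^{-\alpha/2+c}$. This is much larger than $\sigma^\alpha\le n^{-\alpha/2+o(1)}$.

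**Case 2: $d\le n^{-c}$.** Let $k\ge1$ be the largest integer with $nd^{k-1}\ge1$. Then $k$ is bounded, and $d\le nd^k<1$.

The expected number of trees with $k$ edges in $G$ is $O(1)$. By Harris's inequality, there is no such tree with probability at least $c$. Also, $G$ is a forest w.h.p. A tree with at most $k-1$ edges has largest eigenvalue at most $\sqrt{k-1}$. Hence $\mathbf P(\lambda_1\le\sqrt{k-1})\ge c$.

On the other hand, (11) gives $\mathbf P(\lambda_1\ge\sqrt k)\ge c\,nd^k\ge cd$. So the right side of (10) is at least $cnp$, while $\sigma^\alpha\le2p$. ∎

## 8. The critical window: proof of Theorem 2.1

Assume $0.9\le\tau\le1.1$ and take $\theta^2=0.8$, so that $\theta<0.9$. Let $H$ be the set of pruned vertices and let $\ell:=\lfloor(\log\log n)^2\rfloor$. For a vertex $i$, let $S_j(i)$ denote the set of vertices at distance $j$ from $i$.

### 8.1. Preliminaries

W.h.p., $G$ is good, $\Delta=O(\log n)$, and the following hold:

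- $|H|\le n^{0.29}$;
- distinct vertices of $H$ are at distance more than $\ell+2$;
- the ball of radius $\ell+2$ around each vertex of $H$ is a tree.

These follow from first moment estimates, using $\mathbf P(\mathrm{Bin}(n,p)\ge K-2)\le n^{-0.72+o(1)}$ and $d^{O(\ell)}=n^{o(1)}$. The expected number of paths violating the second property is at most $n^{1-1.44+o(1)}$. A violation of the third gives a unicyclic subgraph on $O(\ell)$ vertices in which a vertex of $H$ has degree at most two. The expected number of these is at most $n^{-0.72+o(1)}$.

In Appendix B we show that w.h.p.
$$\nu=d+1+\frac{1+o(1)}d,\qquad\text{and hence}\qquad\nu^2=d^2+2d+3+o(1).\tag{12}$$
By Theorem 4.1, $\mu$ has the same expansion.

Let $N_k$ be the number of vertices of degree at least $k$, where $d^2\le k\le2d^2$. Condition on the pair joining two given vertices. Lowering $k$ by one changes the binomial tail by a factor $O(d)$, and $pd^2\to0$. Hence
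$$\operatorname{Var}N_k\le\mathbf EN_k+o\big((\mathbf EN_k)^2\big).\tag{13}$$

### 8.2. The maximum degree is below $k_*$

Pass to a subsequence. If the expected number of vertices of degree above $k_*-\eta$ tends to infinity, then (13) shows that w.h.p. the hypothesis of part 1 fails. We may therefore assume that this expectation is bounded.

Suppose that $\Delta\le k_*-\eta$, and put $z:=\nu+n^{-0.6}$. We will prove that $\lambda_1<z$. Since $\lambda_1\ge\nu$ and $n^{-0.6}=o(\sigma)$, part 1 then follows from Theorem 4.1.

**Step 1: splitting the resolvent.** Let $\Gamma$ be the matrix with columns $\mathbf 1_{S_1(i)}$, $i\in H$. There are no edges inside $H$. By the Schur complement formula, it suffices to show that
$$z\,\Gamma^\top(z-A')^{-1}\Gamma\prec z^2I .\tag{14}$$
Expand
$$(z-A')^{-1}=\sum_{s<\ell}\frac{A'^s}{z^{s+1}}+\Big(\frac{A'}z\Big)^\ell(z-A')^{-1}.$$

We split the last term along $v$ and $v^\perp$. Along $v$ its norm can be as large as $n^{0.6}$. However, $\Gamma$ interacts weakly with $v$: by Lemma 5.1,
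$$\|\Gamma^\top v\|^2\le|H|\,\Delta^2\,n^{-0.98}\le n^{-0.68}.\tag{15}$$
On $v^\perp$ its norm is $O(0.9^\ell/d)$, and $\|\Gamma\|^2\le\Delta$. So the last term contributes $o(1)$ in norm to the left side of (14).

The other terms count walks of length less than $\ell$. No such walk joins the neighbourhoods of two different vertices of $H$. Walks of odd length do not contribute, because the balls are trees. Thus, up to $o(1)$ in norm, the left side of (14) is diagonal, with entries
$$\deg(i)+F_i,\qquad F_i:=\sum_{1\le m<\ell/2}\frac{a_m}{z^{2m}},\qquad a_m:=\big\|A'^m\mathbf 1_{S_1(i)}\big\|^2 .$$

Write $\deg(i)=k=k_*-\eta-x$, where $x\ge0$. By (12), $z^2-k=d+1+\eta+x+o(1)$. So it is enough to prove that
$$F_i\le d+1+x+\eta/2\qquad\text{for all } i\in H.\tag{16}$$

**Step 2: the first terms.** Root the ball at $i$, and let $D_i$ be the largest number of children of a vertex at depth $1$, $2$ or $3$. Counting walks in the tree gives
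$$a_1=|S_2(i)|,\qquad a_2\le2kD_i^2,\qquad a_3\le5kD_i^3 .$$

To bound the later terms, split $\mathbf 1_{S_1(i)}$ along $v$ and $v^\perp$ again. On $v^\perp$, each application of $A'/z$ multiplies the squared norm by at most $0.81$. With (15), this gives, for $m_0\in\{1,3\}$,
$$\sum_{m_0\le m<\ell/2}\frac{a_m}{z^{2m}}\le\frac{6a_{m_0}}{z^{2m_0}}+o(1).\tag{17}$$

**Step 3: a union bound.** Put $t:=(x+1)\log^2d$. Condition on $S_1(i)$ and explore $G-i$ breadth first. Then $|S_2(i)|$ is dominated by $\mathrm{Bin}(kn,p)$. Given the past, the number of children of each vertex is dominated by $\mathrm{Bin}(n,p)$. The expected number of vertices at depths $1$ to $3$ is at most $d^5$.

By Bernstein's inequality, with conditional probability at least $1-2e^{-t}$,
$$|S_2(i)|\le kd+C\big(\sqrt{kdt}+t\big),\qquad D_i\le d+C\big(\sqrt{dt}+t\big).\tag{18}$$

For $k\le k_*$ we have $\mathbf P(\deg(i)=k)\le2d\,\mathbf P(\deg(i)=k+1)$. By the assumption made at the start of this subsection, the expected number of vertices of degree $k$ is at most $C(2d)^{x+1}$. The sum of $(2d)^{x+1}e^{-t}$ over $k$ tends to zero. Hence w.h.p. (18) holds for every $i\in H$ of degree at most $k_*-\eta$.

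**Step 4: putting things together.** Since $k\le k_*$, (12) and (18) give
$$\frac{a_1}{z^2}\le\frac{kd}{z^2}+o(x+1)\le d-1+o(x+1).$$

If $x\ge7d$, then (17) with $m_0=1$ gives $F_i\le6d+o(x)\le x$.

If $x<7d$, then $t\le8d\log^2d$. Using $k\le z^2$ and $z\ge d$, we obtain
$$\frac{a_2}{z^4}\le2\Big(\frac{D_i}d\Big)^2\le2+o(x+1),\qquad\frac{a_3}{z^6}\le\frac{5D_i^3}{d^4}=o(1).$$
Now (17) with $m_0=3$ gives $F_i\le d+1+o(x+1)$.

In both cases (16) holds, which proves part 1. ∎

### 8.3. The maximum degree is above $k_*$

For a vertex $i$ of degree $k\ge k_*+\eta$, put
$$\beta:=\frac{|S_2(i)|}{k},\qquad\gamma:=\frac{|S_3(i)|}{|S_2(i)|}.$$
Call $i$ *typical* if $|\beta-d|\le d^{-1/4}$ and $|\gamma-d|\le1$.

Given the earlier spheres, each sphere has binomial size. Uniformly for $k_*\le k\le\log^2 n$, the conditional means of $\beta$ and $\gamma$ are $d+o(d^{-1})$, and their conditional variances are $O(1/d)$. Larger degrees have conditional probability $o(1)$. By Chebyshev's inequality, a vertex conditioned to have degree at least $k_*+\eta$ is typical with probability $1-o(1)$.

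Pass to a subsequence. If the expected number of vertices of degree at least $k_*+\eta$ is bounded, then w.h.p. all of them are typical. If it tends to infinity, then (13) and Markov's inequality show that w.h.p. one of them is typical. In either case, w.h.p. the event $\Delta\ge k_*+\eta$ produces a typical vertex $i$.

Compress $A$ to the normalized indicator vectors of $S_0(i),\dots,S_3(i)$. The result dominates, entry by entry, the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt k,\sqrt\beta,\sqrt\gamma$. The characteristic polynomial of the latter is
$$z^4-(k+\beta+\gamma)z^2+k\gamma .$$
At $z=\mu+\eta/(3d)$, this is negative exactly when
$$k>z^2-\beta-\frac{\beta\gamma}{z^2-\gamma}.$$
By (12), the right side equals $k_*+2\eta/3+o(1)$, so the inequality holds. Hence $\lambda_1>z$, which proves part 2. ∎

### 8.4. Proof of Corollary 2.1

For a small fixed $\eta$, one of the two hypotheses of Theorem 2.1 always holds. Since $1/(d\sigma)\to\infty$, the Gaussian limit holds if and only if $\mathbf P(\Delta\ge k_*)\to0$. By Markov's inequality and (13), this is equivalent to $\mathbf EN_{k_*}\to0$. ∎

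## Appendix A. Proof of Lemma 4.1

It suffices to show that each property fails with probability $O(n^{-r-1})$. If $d\ge C_0\log n$, with $C_0$ large in terms of $r$, then Chernoff's bound excludes heavy vertices. So, for (G2)–(G4), assume $d<C_0\log n$.

For a set $U$ of $m$ vertices, let $X_U$ be the sum of their degrees. Treating the edges inside $U$ separately, we get for $t>0$
$$\mathbf Ee^{tX_U}\le\exp\Big(md\Big(e^t-1+\frac mn\,e^{2t}\Big)\Big).\tag{19}$$
With $t=1/2$ and $m=o(n)$, this gives
$$\mathbf P(X_U\ge Y)\le\exp(-Y/2+0.66\,md).\tag{20}$$

**(G2).** Take $m=\lceil n/\log^{10}n\rceil$ and $Y=2dm$. The bound in (20) is $e^{-0.34md}$. The number of sets $U$ is $e^{O(m\log\log n)}$, and $d/\log\log n\to\infty$. This proves the first assertion.

For the second, take $m=\lceil n^{0.9}\rceil$ and $e^t=d$ in (19). Since $\theta^2\ge0.64$ and $\tau\ge1/2$,
$$\mathbf P\big(X_U\ge m(K-1)\big)\le\exp\big(-m(K-1)\log d+2md^2\big)\le n^{-0.3m}.$$
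There are at most $(en^{0.1})^m$ sets $U$, so a union bound applies.

**(G3).** Suppose that it fails at $i$. Choose a minimal set $U$ of heavy vertices within distance two of $i$ whose total degree exceeds $C\log n$. Then $m:=|U|=O(\log n)$, and
$$X_U\ge Y:=\max\{C\log n,\ 2dm\}.$$
Moreover, $G$ contains a tree with at most $2m$ edges that contains $i$ and $U$.

By Cayley's formula, the expected number of trees with at most $2m$ edges containing $i$, counted with a marked subset of vertices, is at most $(C'd)^{2m}$. Here $C'$ is absolute. The edges of the tree contribute at most $4m$ to $X_U$, and the other edges obey (20). For given $i$ and $m$, the probability is therefore at most
$$(C'd)^{2m}\exp\big(-Y/2+2m+0.66\,md\big)\le e^{-0.15Y},$$
where we used $m\le Y/(2d)$. Summing over $i$ and $m$, and taking $C$ large, proves (G3).

**(G4).** Some two vertices have $s$ common neighbours with probability at most $n^2(d^2/n)^s$. Take $s$ to be a large constant.

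**(G1).** In both ranges of $d$, there are at most $10n/d$ heavy vertices. The regularization theorem applies, and $\|\mathbf EA-pJ\|\le1$. ∎

## Appendix B. Proof of (12)

Put $m_s:=u^\top E^su$ and $W:=A-\mathbf EA$. W.h.p., the absolute values of the entries of $E-W$ sum to at most $2|H|\Delta+d\le n^{0.3}$. Both matrices have absolute row sums $O(\log n)$. Hence, for fixed $s$,
$$m_s=u^\top W^su+O(n^{-0.6}).$$

Expand $\mathbf E\,u^\top W^su$ over walks of length $s$. Only walks that use each of their edges at least twice contribute. A shape of walk with $j$ distinct edges contributes $d^j(1+O(p))$ if those edges form a tree, and $O(d^j/n)$ otherwise. In the variance, only pairs of walks sharing an edge contribute, so the variance is $O(d^s/n)$.

There is one tree shape with $j=1$ for every $s\ge2$. For $s=4$ there are two with $j=2$. For $s=6$ all shapes have $j\le3$. Thus w.h.p., up to errors $O(n^{-1/3})$,
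$$m_1=0,\qquad m_2=d,\qquad m_3=d,\qquad m_4=2d^2+d,\qquad m_6=O(d^3).$$

By Cauchy–Schwarz, $|m_5|\le\sqrt{m_4m_6}=O(d^{5/2})$. For $s\ge6$, Lemma 5.1 gives $|m_s|\le m_6(0.9d)^{s-6}$. Substituting these estimates in (8), we get
$$\nu=d+\frac{d^2}{\nu^2}+\frac{d^2}{\nu^3}+\frac{2d^3}{\nu^4}+O(d^{-3/2}).$$
Since $\nu=(1+o(1))d$, this first gives $\nu=d+1+o(1)$. A second substitution gives
$$\nu=d+\Big(1-\frac2d\Big)+\frac1d+\frac2d+o\Big(\frac1d\Big)=d+1+\frac{1+o(1)}d .$$
This proves (12). ∎
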